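# The communication cost of key agreement with adaptive oracle queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkle's puzzles use ℓ queries to a random oracle and Õ(ℓ) bits of communication to resist eavesdroppers making o(ℓ²) queries. Haitner, Mazor, Oshman, Reingold and Yehudayoff asked whether this much communication is necessary. The known lower bounds assume non-adaptive queries. We remove that assumption. The answer is yes for all two-message protocols and, up to a logarithm, for all perfectly complete protocols. Every constant-round protocol with quadratic security needs polynomial communication. We also determine the best security of public-key encryption with a c-bit public key in this model: it is ℓ^{3/2}c^{1/2}, up to polylogarithmic factors.

## 1. The problem and the results

In an *ℓ-query protocol*, Alice and Bob have private coins and make at most ℓ classical queries each to a uniformly random function H: X→Σ, where X and Σ are finite. They talk in public and output keys K_A and K_B. Eve sees the transcript, queries H, and outputs K_E. Computation is free. A message or transcript *has c bits* if it takes at most 2^c values. The protocol is *perfectly complete* if K_A=K_B always.

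**Previous results.** Merkle's two-message protocol [1] has quadratic security and uses Õ(ℓ) bits. Mazor [2] gave a perfectly complete version. Barak and Mahmoody [3], improving on Impagliazzo and Rudich [4], broke every protocol with O(ℓ²) queries.

Haitner et al. [5] asked whether quadratic security requires Ω(ℓ) communication. The conjectured general form is that O(cℓ) queries break any c-bit protocol. Three cases are known:

- Quadratic security requires Ω(ℓ) bits if the queries are uniformly random [5].
- An O(cℓ)-query attack exists for *non-adaptive* two-message protocols [5].
- An O(cℓ)-query attack exists for *non-adaptive* perfectly complete protocols (Huang, Mao, Yang and Zhang [6]).

In all three, the parties choose their queries before seeing any answer. This excludes even hash chains. I know of no earlier superlogarithmic lower bound that allows adaptive queries. Recent impossibility results for quantum parties [7, 8] aim at polynomial attacks, not subquadratic ones.

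**New results.** Theorems 1, 3 and 4 allow arbitrary adaptive queries.

**Theorem 1.** Let 1≤c≤ℓ and 0<ε<1. Consider a two-message ℓ-query protocol whose first message has c bits. The second message may have any length. Some Eve making

O(ε⁻² ℓ^{3/2} c^{1/2} log(2ℓ/c))

queries achieves Pr[K_E=K_B] ≥ Pr[K_A=K_B] − ε.

Thus quadratic security requires Ω(ℓ) bits in the first message alone. That message plays the role of a public key. The whole tradeoff is tight up to polylogarithmic factors.

**Theorem 2.** There is a constant C such that, for large ℓ and C log ℓ ≤ c ≤ ℓ, some two-message ℓ-query protocol has the following properties.

- Its messages have c and O(ℓ log ℓ) bits.
- K_B is a uniform bit, and K_A=K_B with probability 1−o(1).
- Every Eve making ℓ^{3/2}c^{1/2}/(log ℓ)^C queries guesses K_B with probability at most 1/2+o(1).

For comparison, Merkle's protocol with a c-bit first message has security about cℓ [5].

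**Theorem 3.** Every perfectly complete c-bit ℓ-query protocol with one-bit keys, with any number of rounds, admits an Eve who finds the key with probability 1−ε using

O(ℓ^{7/4} ((c+log(2/ε)) log ℓ)^{1/4})

queries. Hence quadratic security requires c=Ω(ℓ/log ℓ).

**Theorem 4.** For every r there is η>0 with the following property. Every r-message ℓ-query protocol with one-bit keys and c≤ℓ^η bits admits an Eve who makes ℓ^{2−η} queries and achieves Pr[K_E=K_B] ≥ Pr[K_A=K_B] − o(1), as ℓ→∞.

**What remains open.** I do not prove the linear bound O(cℓ). Nor do I prove Ω(ℓ) for imperfectly complete protocols with three or more messages. Theorem 2 does not refute the linear conjecture, because its second message is long. Its decoder is efficient in queries but not in time.

**The idea.** Caillat-Grenier and Romashchenko [9] bound the communication of secret key agreement using the following principle. If two data sets are joined by an expander, a short message computed from one is almost independent of the other, even though the data sets are strongly correlated.

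We carry this principle over to two views of a random oracle. With adaptive queries, it is not enough that each point is rarely queried: two independent walks in a random function often find the same cycle. Lemma 2 shows that a little noise restores the principle. Theorem 2 exploits the accompanying threshold: a hash looks random when it is shorter than the conditional entropy, and can be decoded when it is longer.

## 2. Forging a view

In the proofs, logarithms are natural, Ent denotes Shannon entropy, and ℓ≥3. Algorithms never repeat a query. By truncation, each party respects its query bound whatever messages it receives.

A *view* a consists of coins and query–answer pairs, and Q(a) is its query set. We write H^a for H overwritten by the answers in a. When we work *given* a partial function ρ, its values are hard-wired: oracles extend ρ, and query sets exclude dom ρ.

For a fixed transcript τ, let U_τ(h) be the probability of Eve's history h when she is run with τ on a uniform oracle. If h reveals ρ, then in a real execution

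Pr[τ,h] = U_τ(h) · Pr[τ | H⊇ρ].  (1)

Conditioning H and the parties' coins on (τ,h) is the same as conditioning on τ and H⊇ρ.

Suppose an ℓ-query algorithm accepts with probability f>0. Let α be the law of its view given acceptance. A *planted pair* (a,G) consists of a∼α and a uniform oracle G agreeing with a. This is the joint law of the view and the oracle given acceptance.

Let u be the uniform law on Σ. Let p_t be the law under α of the t-th answer, given the preceding part of the view. The *forger* for α, run on an oracle H, draws coins from their law under α and simulates the algorithm. At query x_t it reads z=H(x_t) and keeps this answer with probability min(1,p_t(z)/u(z)). Otherwise it *marks* x_t and draws a replacement with probability proportional to (p_t−u)₊. This is Marton's coupling [10]; see [11] for its algorithmic use.

If z_t is the resulting answer, put

m_t = (1 − u(z_t)/p_t(z_t))₊.

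Call a mark *γ-large* if m_t>γ, and *γ-small* otherwise.

**Lemma 1.** If H is uniform, then (a,H^a) is a planted pair. Given this pair, the points x_t are marked independently with probabilities m_t. Moreover,

E exp(Σ_t m_t²/8) ≤ f^{−1/2}.  (2)

Consequently, the expected number of marks is at most 2√(ℓ ln(1/f)), and the expected number of γ-large marks is at most 4 ln(1/f)/γ.

*Proof.* Answer z is produced unmarked with probability min(p_t(z),u(z)), and marked with probability (p_t(z)−u(z))₊. Unqueried entries remain uniform. This proves the first two claims.

For every possible answer z_t,

√(u(z_t)/p_t(z_t)) · exp(m_t²/8) ≤ (1+u(z_t)/p_t(z_t))/2.

If m_t=0, this is the AM–GM inequality. Otherwise it follows from ½ln(1−m)+m²/8 ≤ ln(1−m/2), which holds by comparing power series. The right side has conditional mean at most 1.

Let π be the unconditioned law of the view. The factor √(π(coins)/α(coins)) also has mean at most 1 under α. The product of all these square roots is √(π(a)/α(a))=√f, which proves (2).

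Jensen's inequality gives E Σm_t² ≤ 4 ln(1/f). The two bounds follow from Cauchy–Schwarz and from m≤m²/γ for m>γ. ∎

## 3. Proof of Theorem 1

Let y be Alice's message. For a partial function ρ, put f_y(ρ)=Pr[y | H⊇ρ]. Let α_{y,ρ} be the law of her view when she sends y, given y and H⊇ρ.

A *rehearsal* at (y,ρ) makes at most 2ℓ queries:

1. Run Bob on H with message y and fresh coins, obtaining a reply and a key.
2. Run the forger for α_{y,ρ} on H, obtaining a view a.
3. Continue Alice from a, with that reply and oracle H^a, obtaining a second key.

Set

κ = ε/(6√(cℓ)),  N = ⌈κ⁻¹(1+½ln(ℓ/c)) + 2c/ε²⌉.

Eve picks T uniformly from {N,…,2N−1}. Starting from ρ=∅, she performs T rehearsals, adding the true answers to ρ after each. She then performs steps 2 and 3 with the real Bob's reply and outputs the resulting key. She makes at most 4Nℓ queries.

The real Bob's coins are independent of H, Alice's view and Eve's rehearsals. Hence (K_B,K_E) is distributed as the pair of keys in rehearsal T+1. We modify that rehearsal twice.

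**First, replace its oracle by a uniform extension H₀ of ρ.** Let P_y be the law, given y, of the history of 2N rehearsals. Let U_y be its law on a uniform oracle, stopping if f_y(ρ)=0. By (1), P_y≤U_y/Pr[y]. Therefore

E_y KL(P_y‖U_y) ≤ Ent(y) ≤ c.

By the chain rule, rehearsal T+1 contributes at most c/N on average. By Pinsker's inequality, the replacement changes the law of the keys by at most √(c/2N)≤ε/2 in total variation.

**Second, run Bob on H₀^a instead of H₀.** By Lemma 1, (y,ρ,a,H₀^a) has the same law as the real message, Eve's knowledge, Alice's view and the oracle. The keys now have exactly the law of (K_B,K_A).

This modification matters only if Bob, running on H₀^a, queries a mark. Let w_x be the probability, over Bob's coins alone, that he queries x given y and this oracle. The probability of meeting a mark is at most

κ·E[number of marks] + E Σ_{x∈Q(a)} w_x·1[w_x>κ].  (3)

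By (1), E[1/f_y(ρ)]≤2^c, so E ln(1/f_y(ρ))≤c. Lemma 1 bounds the first term by 2κ√(cℓ)=ε/3.

Evaluate the second term in the real experiment. Given Alice's view and the oracle, Eve has run Bob independently at least N times. So x lies outside dom ρ with probability at most exp(−Nw_x). Since Nκ≥1, the second term is at most

ℓκ·exp(−Nκ) ≤ κ√(cℓ) = ε/6.

Thus (K_B,K_E) is ε-close to (K_B,K_A). ∎

## 4. Proof of Theorem 2

Let s=⌈C₀ ln ℓ⌉ for a large constant C₀. We may assume s≤c≤ℓ/s¹⁴, since reducing a larger c to this range loses a factor O(s⁷) in security. Put m=⌊c/s⌋, and let n be the largest odd integer at most ℓ/(ms). Put

k=⌈16√n⌉,  J=⌊ℓ/(8ks²)⌋.

The oracle takes values ±1. Its domain has m *groups*, each group has J *rows*, each row has s *blocks*, and each block has n cells.

A tuple z∈[n]^{sk} lists k positions in each block. It *matches* a row R and a pattern y∈{±1}^s if all its cells in block j have value y_j, for every j. If S_j is the sum of block j, the number of matching tuples is

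W(R,y) = (n/2)^{sk} ∏_j (1+y_jS_j/n)^k.

The *minority pattern* of R is y_j=−sign S_j.

**Claim.** There is an integer b such that, for a uniform row R, each of the following fails with probability at most ℓ⁻³:

(a) W(R,y)≤2^{b−s}, where y is the minority pattern of R;

(b) W(R,y)≥2^{b+1+2s}, where y is any pattern fixed in advance;

(c) every block has at least n/4 cells of each value.

*Proof.* The second and fourth moments give E|S_j|≥√(n/3). By the bounded differences inequality, Σ|S_j|≥s√n/2 except with probability e^{−Ω(s)}. For the minority pattern this gives

ln W ≤ sk ln(n/2) − ks/(2√n).

For fixed y, Hoeffding's inequality gives Σy_jS_j≥−s√n/8 and max|S_j|≤√(sn), except with probability e^{−Ω(s)}. This implies (c). Using ln(1+x)≥x−x² for |x|≤1/2, and √n≥8s, it also gives

ln W ≥ sk ln(n/2) − ks/(4√n).

The two bounds differ by at least 4s≥(3s+2)ln 2, so b exists. ∎

**The protocol.** Alice reads one uniformly chosen row in each group and sends the minority patterns y¹,…,y^m.

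Bob picks a uniform bit K_B and sends Js independent *entries*, each generated as follows.

1. Choose a uniform group g and a uniform row R in it.
2. In each block j of R, read 8k independent uniform cells and keep the first k whose value is y^g_j. This gives a tuple z.
3. Choose h:[n]^{sk}→{0,1}^{b+1} from a pairwise independent family, and send (h, h(z)⊕0^bK_B).

If step 2 finds too few cells, he sends a *blank*: h together with a uniform string.

Alice searches for an entry (h,e) and a tuple z′, matching one of her rows and its pattern, such that h(z′)⊕e starts with 0^b. She outputs the last bit of this string.

Each party makes at most ℓ queries. The first message has ms≤c bits. Each entry takes O(sk log n) bits, so the second message has O(ℓ log ℓ) bits.

**Agreement.** Some entry uses one of Alice's rows, except with probability e^{−s}. By (c) and the Chernoff bound, no entry is blank, except with probability o(1). Given (a), a tuple other than an entry's true tuple passes Alice's test with total probability at most Jsm·2^{−s}=o(1).

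**Security.** Put d=⌊n/s⁶⌋, so that 8k≤d for large ℓ. Put

q = mJd/s⁴ = Θ(ℓ^{3/2}c^{1/2}/s¹³).

Let Eve make at most q−ℓ queries. Fix K_B and replace the entries by blanks, one at a time. Each step gives a distinguisher D that receives the patterns and one entry, generates the other entries itself, and makes at most q queries.

Suppose first that the entry's row R is not Alice's. Its contents are then independent of y^g. If step 2 succeeds, z is uniform among the matching tuples. By (b) and the leftover hash lemma [12], the entry is O(ℓ⁻³)-close to a blank, even given the patterns and the whole oracle.

With probability 1/J, the row R is Alice's. Condition on this. The patterns are uniform, and R is a uniform row conditioned on having minority pattern y^g. Consider four experiments.

| Experiment | Contents of R | Entry |
|---|---|---|
| 1 | conditioned on y^g | real |
| 2 | uniform | real |
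| 3 | uniform | blank |
| 4 | conditioned on y^g | blank |

Stop D with output "group" if it is about to exceed Jd/s² queries in group g. Stop it with output "row" if it is about to exceed d queries in R. Each experiment now reads at most 2d cells of each block of R.

A block conditioned on its sign is exchangeable, so adaptively chosen cells have the same law as its first cells. Let S be the sum of the first 2d cells, and S′ an independent sum of n−2d uniform signs. Conditioning multiplies the probability of those cells by twice the probability that S+S′ has the prescribed sign. This factor differs from 1 by at most

Pr[|S′|≤|S|] = O((|S|+1)/√n).

Summing over blocks, experiments 1 and 2 are O(s√(d/n))=O(s⁻²)-close. So are experiments 3 and 4. Experiments 2 and 3 are O(ℓ⁻³)-close by the hashing argument above.

In experiment 4, g is independent of D's input and oracle. By Markov's inequality, "group" has probability at most (q/m)/(Jd/s²)=s⁻². In experiment 3, the position of R within group g is independent of D's input and oracle. So "row" has probability at most s⁻² there.

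Both stops therefore have probability O(s⁻²) in all four experiments. Hence the unstopped D distinguishes experiments 1 and 4 with advantage O(s⁻²).

Summing over entries, Eve's advantage is at most Js·O(ℓ⁻³+s⁻²/J)=o(1). The all-blank message is independent of K_B. ∎

## 5. Short messages are independent of noisy views

An algorithm is *δ-light* if, on a uniform oracle, it queries each point with probability at most δ. A law on views is δ-light if each point belongs to the query set with probability at most δ. The forger for a δ-light law is δ-light.

For a *γ-noisy run*, choose a set U containing each point independently with probability γ. Answer queries in U with fresh uniform symbols.

**Lemma 2.** Let A and B have independent coins and share a uniform oracle H. Suppose A makes at most ℓ queries and outputs F, and B is δ-light. Let V be the view of a γ-noisy run of B. Then (F,V) is within total variation distance

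δ√(ℓ·Ent(F)/(2γ))

of the product of its marginals.

The statement is an entropy relative of the revealment theorem of Schramm and Steif [13]. The hybrid below is in the style of O'Donnell, Saks, Schramm and Servedio [14].

*Proof.* For a set S, let W_S consist of A's coins and the values of H outside S. For x∈S, let P_x be A's view just before it queries x, or its whole view if it never does. Define

I(S,x) = I(F; H(x) | W_S,P_x).

Given W_S, the algorithm A is a deterministic decision tree on S. Apply the chain rule to its answers, and group the nodes by the point queried. This gives Σ_{x∈S} I(S,x)≤Ent(F). With J_x=E[I(U,x) | x∈U], we obtain

Σ_x J_x ≤ Ent(F)/γ.  (4)

Let Z₁,Z₂,… be independent uniform symbols. In hybrid t, answer B's i-th query x with Z_i if i≤t or x∈U, and with H(x) otherwise. Hybrid 0 is the noisy run. In the last hybrid, V has the same marginal law and is independent of F.

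Fix a test φ(F,V)∈[0,1], and compare hybrids t−1 and t. Condition on B's coins and on all Z_i with i≠t. These determine B's t-th query x. The hybrids agree if there is no such query, or if x∈U.

Otherwise the two views are V(H(x)) and V(Z_t), for a function V(·) determined by S=U∪{x} and W_S. The law of S is that of U conditioned on x∈U. Given (W_S,P_x), the symbol H(x) is uniform, and F is fixed unless A queries x.

Write w_x=Pr[A queries x]. By Pinsker's inequality and Cauchy–Schwarz, the two expectations of φ differ by at most √(w_xJ_x/2).

Summed over t, the probability that x is the t-th query is at most δ. The total difference is therefore at most δΣ_x√(w_xJ_x/2). Now apply Cauchy–Schwarz, Σw_x≤ℓ and (4). ∎

**Corollary 3.** Suppose also that B makes at most ℓ queries and δ≥1/ℓ. Let A output a set L with E|L|≤M, where M≥1. Then the noisy run of B queries a point of L with probability at most

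2δM + δ√(3ℓM ln ℓ/γ).

The same bound holds if noise is applied only at points queried by A.

*Proof.* Weight each point by the probability that B queries it. Greedily partition the domain into at most ℓ²+1 buckets, each of weight at most 2δ. Let F be the set of buckets that meet L. Encoding F as a list with an end symbol gives

Ent(F) ≤ (M+1)ln(ℓ²+2) ≤ 6M ln ℓ.

An independent view meets these buckets with probability at most 2δM. Apply Lemma 2. The last claim holds because, given A's view, all other oracle entries are already uniform. ∎

Two forgeries made with independent coins on the same oracle *collide* if one queries a mark of the other. If they do not collide, their views agree on all common queries.

**Lemma 4.** Let α and β be laws of ℓ-query views as in Section 2. Suppose α has acceptance probability at least e^{−λ}, where 1≤λ≤ℓ, and β is δ-light, where δ≥1/ℓ. Let 0<γ≤1. Suppose every ℓ-query algorithm D, run on the oracle of an α-planted pair (a,G), satisfies

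E min(1, γ|Q_D∩Q(a)|) ≤ p,

where Q_D is its query set. Forge a and b for α and β independently on one uniform H. Then b queries a mark of a with probability at most

2p + 12(δ/γ)√(ℓλ ln ℓ).

*Proof.* Let B be the forger for β. Let H′ be H resampled on U∩Q(a), with U as above. Run B with the same coins on H, H^a and H′. The three runs agree until they first query a point that is a mark of a or lies in U∩Q(a).

Suppose that point is a γ-small mark or lies in U∩Q(a). Use the run on H^a. Given a, H^a and B's coins, Lemma 1 shows that each common query has this property with probability at most 2γ. So this case has probability at most 2p.

Otherwise the point is a γ-large mark. Use the run on H′, and apply Corollary 3 with M=4λ/γ. This case has probability at most (δ/γ)(8λ+√(12ℓλ ln ℓ)). ∎

Eve will enforce the hypotheses of Lemma 4 by running any algorithm that violates them. The next lemma bounds the cost.

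**Lemma 5.** Fix an ℓ-query algorithm. Given ρ, let f(ρ) be its acceptance probability and α_ρ the law of its accepting view. Let θ=e^{−λ}.

Consider an adaptive procedure on a uniform oracle, with current knowledge ρ. Suppose some of its steps are designated *(γ,p)-steps*. Each starts at a ρ with f(ρ)≥θ, and runs an algorithm D satisfying E min(1,γ|Q_D∩Q(a)|)≥p on an α_ρ-planted pair. Then the procedure makes more than ⌈2(γℓ+2λ)/p⌉ such steps with probability at most θ.

*Proof.* Run the fixed algorithm on the same oracle, and condition on its acceptance. Give step i the score Y_i=min(1,γn_i), where n_i counts the queries of that run newly discovered in the step. Then ΣY_i≤γℓ, and each Y_i has conditional mean at least p.

Since e^{−y}≤1−y/2 on [0,1], the process exp(Σ(p/2−Y_i)) is a supermartingale. So J steps are completed with conditional probability at most exp(γℓ−Jp/2).

Conditioning multiplies the probability of a history by f(ρ)/f(∅). This factor is at least θ whenever step J+1 starts. The unconditional probability of more than J steps is therefore at most θ⁻¹exp(γℓ−Jp/2). ∎

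## 6. Proof of Theorem 3

Put

θ=ε2^{−c}/6,  λ=ln(1/θ),  N=⌈7(ℓ³λ ln ℓ)^{1/4}⌉.

If N>ℓ, use the O(ℓ²)-query attack of Brakerski, Katz, Segev and Yerukhimovich [15], which always recovers the key of a perfectly complete protocol. Otherwise λ≤N≤ℓ. Set δ=1/N and γ=N/ℓ.

Fix the transcript τ. Run Alice alone, feeding her Bob's messages from τ. Accept if she produces her messages in τ and outputs 0. Given ρ, let f(ρ) be the acceptance probability and α the law of an accepting view. Define g(ρ) and β in the same way for Bob with output 1.

While f(ρ)≥θ and g(ρ)≥θ, Eve takes one of the following steps, for either α or β.

1. Query a point that belongs to the view's query set with probability greater than δ.
2. Run an ℓ-query algorithm D for which E min(1,γ|Q_D∩Q(view)|)>1/8 on a planted pair.

She outputs 1 if she stops with f(ρ)<θ, and 0 otherwise.

**A step is always available.** If not, apply Lemma 4 in both directions. Forgeries for α and β collide with probability at most 2(1/4+12/49)<1. So some accepting views a and b agree with a common oracle. They form an execution in which Alice outputs 0 and Bob outputs 1, contradicting perfect completeness.

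**Cost.** The two kinds of step are (1,δ)-steps and (γ,1/8)-steps. Apply Lemma 5 to both kinds and both parties. On a uniform oracle, Eve makes

O(N(ℓ+λ)+ℓ(N+λ)) = O(Nℓ)

queries, except with probability 4θ. By (1), she exceeds this budget in a real execution with probability at most 4·2^cθ. She gives up in that case.

**Correctness.** The probability of transcript τ, key 0 and final history h is at most U_τ(h)f(ρ). So the key is 0 and Eve stops with f(ρ)<θ with probability at most 2^cθ. The same bound holds for key 1 and g. Her total error is at most 6·2^cθ=ε. ∎

## 7. Proof of Theorem 4

With imperfect completeness, one consistent pair of views is no contradiction. We instead show that forged executions approximate the real one.

For 0≤j≤r, put

k_j=ℓ^{20^{j−r}/50},  B_j=ℓ²/√k_j.

Put η=20^{−r}/200, θ=2^{−c}/ℓ and λ=ln(1/θ). Then λ=O(k₀^{1/4}), and ΣB_j≤ℓ^{2−η} for large ℓ. We may assume that a party waiting for a message postpones its queries until the message arrives.

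### The attack

Stage j takes place after the first j messages τ_j. Run each party alone against τ_j, until it has computed message j+1 or is waiting for it. For j=r, run it to its output. Accept if its first messages agree with τ_j. Given Eve's knowledge ρ, this defines f,α for Alice and g,β for Bob.

Write k=k_j. For either party, Eve repeats the following steps as long as one is available.

1. Query a point that belongs to the view's query set with probability greater than k/ℓ.
2. Run an ℓ-query algorithm whose expected overlap with a planted view exceeds k.
3. If j<r, run an algorithm with at most 2B_{j+1} queries that distinguishes the planted oracle from a uniform one with advantage greater than ξ=k⁻⁴.

She gives up if f or g falls below θ, or if the stage would exceed B_j queries. After stage r, she outputs the key of a view sampled from α.

On a uniform oracle, Lemma 5 bounds the cost of steps 1 and 2 by O(λℓ²/k), except with probability 4θ. Here step 2 is a (1/ℓ,k/ℓ)-step.

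Each step 3 for Alice multiplies √f, in conditional expectation, by at most √(1−ξ²). This is the standard bound on Hellinger affinity in terms of total variation. Other steps do not increase √f in expectation. So there are more than ⌈3λ/ξ²⌉ such steps with probability at most θ. The same holds for Bob. These steps cost O(λk⁸B_{j+1})=O(λℓ²/k²) queries.

Both costs are o(B_j). By (1), and since Pr[τ_j | H⊇ρ]≤min(f,g), Eve gives up with probability O(2^cθ)=o(1) in each stage.

### Forgeries at the end of a stage

Apply Lemma 4 with γ=ℓ^{−1/4}, δ=k/ℓ and p=kγ. Any two independent forgeries, each for α or β, collide with probability O(k²ℓ^{−1/4}). Without a collision, each runs exactly as it would on the other's planted oracle. So their overlap, counted only when there is no collision, has mean at most k.

Three independent forgeries share a point with probability O(k²ℓ^{−1/4}). To see this, let A run the first two. Let L be their overlap if it has at most ℓ^{1/4} points, and ∅ otherwise. The overlap is larger with probability O(k²ℓ^{−1/4}). Noise of rate ℓ^{−1/4} on A's queries affects the third forgery with probability of the same order. Corollary 3, with 2ℓ queries and M=ℓ^{1/4}, gives the claim.

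The *ideal experiment* forges a and b on one uniform oracle. It then overwrites the marked points with the forged answers, producing an oracle G. Define

Z = Pr[τ_j | H⊇ρ]/(fg),

ν(a,b,G) = α(a)β(b) |Σ|^{|Q(a)|+|Q(b)|} · 1[G agrees with a,b] · Unif(G).

By Bayes' rule, the real law of the two views and the oracle, given τ_j and Eve's history, is ν/Z. Write m_x^a and m_x^b for the marking probabilities at x. Multiplying the forgers' step probabilities shows that the ideal experiment yields (a,b,G) without a collision with probability

ν(a,b,G) ∏_{x∈Q(a)∩Q(b)} (1−m_x^a)(1−m_x^b) ≤ ν(a,b,G).  (5)

We use two facts.

**(A)** If Z≤1+o(1), the real and ideal experiments are o(1)-close. This follows from (5), because collisions have probability o(1).

**(B)** Mark the real Alice's queries independently with probabilities m_x^a. The real Bob's view avoids these marks with probability at most 1/Z. Indeed, Z times this probability equals Σ ν(a,b,G)∏_{x∈Q(a)∩Q(b)}(1−m_x^a). That sum is the probability that the forger for α, run on a β-planted oracle, marks no point of Q(b).

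### The induction

We show that at the end of every stage, Z≤1+o(1) with probability 1−o(1). At stage 0, Z=1.

Assume the claim for stage j<r, and suppose Alice sends message j+1; the other case is symmetric. Let a and b be the real views of stage j. They already determine acceptance at stage j+1. So the calculation in (B) applies to these views at the end of stage j+1, with Alice's marking probabilities computed from τ_{j+1} and Eve's new knowledge. It suffices to show that b avoids these new marks with probability 1−o(1).

Take k=k_j, and split the marks at γ=k^{−3/2}. By (A) and the overlap bound, b meets a small mark with probability o(1).

The real probability of (τ_{j+1},h,a) is at most U_{τ_{j+1}}(h)f′α′(a), where f′ and α′ are Alice's updated acceptance probability and law. By (2), the real expectation of exp(Σm_t²/8) is therefore at most 2^c. Hence the expected number of large marks is O(c/γ)=o(k²).

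Define a randomized procedure L(a,G). It runs stage j+1 on oracle G, with the message determined by a. It then samples the new marks and outputs the large ones. It outputs ∅ if Eve gives up, if her answers contradict a, or if there are more than k² large marks. Thus L⊆Q(a), |L|≤k², and the procedure makes at most B_{j+1} queries. By (A), it remains to show that L(a,G) rarely meets Q(b) in the ideal experiment of stage j.

The difficulty is that L can see Bob's forged answers. We hide Bob among copies of himself. Put K=k³, and independently forge a,b₁,…,b_K on one uniform H₀. Let G_i be H₀ overwritten at the marks of a,b₁,…,b_i, with ties broken arbitrarily. Put

X_i = 1[L(a,G_i) meets Q(b₁)].

We need E X₁=o(1).

Let 𝓔 be the event that no two forgeries collide and no three share a point. Then Pr[¬𝓔]=O(K³k²ℓ^{−1/4}). In fact we need only exclude triples containing a, so redefine 𝓔 in this way. Then Pr[¬𝓔]=O(K²k²ℓ^{−1/4}).

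On 𝓔, the set L(a,G_K) meets at most k² of the sets Q(b_i). By symmetry,

E X_K ≤ k²/K + Pr[¬𝓔].

Now consider the algorithm that forges a,b₁,…,b_i on its own oracle and computes X_i. It makes at most (K+1)ℓ+B_{j+1}≤2B_{j+1} queries. On H₀ it outputs X_i. On the β-planted oracle H₀^{b_{i+1}}, with the same coins, it outputs X_{i+1} whenever 𝓔 holds. Since step 3 is unavailable,

|E X_i − E X_{i+1}| ≤ ξ + Pr[¬𝓔].

Summing, and using k≤ℓ^{1/50},

E X₁ ≤ 2/k + O(k¹¹ℓ^{−1/4}) = o(1).

This completes the induction.

### The keys

At the end of stage r, take k=k_r. For a bit σ whose probability as Alice's key under α is at least 1/k, let α_σ be α conditioned on that key. Rarer keys have total α-probability o(1).

This conditioning increases the lightness and overlap bounds by a factor of at most k, and increases λ by at most ln k. By Lemma 4, forgeries for α_σ and β collide with probability O(k³ℓ^{−1/4})=o(1).

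Apply (5) to each α_σ and average over σ. As in (A), the real execution is o(1)-close to the following experiment: draw σ from the key's law under α, then forge views for α_σ and β. In that experiment Bob's view has law β regardless of σ. Eve draws her output from the same law as σ, independently of Bob's view. Hence (K_E,K_B) is o(1)-close to (K_A,K_B). ∎
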